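\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\PP}{\operatorname{PP}}
\newcommand{\eps}{\varepsilon}

\title{The maximal dimension of Hilbert cubes in perfect powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B30, 11P70; Secondary 11D75, 11J97}
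\keywords{Hilbert cube, subset sum, sumset, perfect power, Vojta's inequality}

\begin{document}

\begin{abstract}
We determine asymptotically the maximal dimension of a Hilbert cube in the perfect powers up to $N$. With $L\sim\log\log N/\log\log\log N$, it is asymptotic to $L$ in general, to $\sqrt{2L}$ for distinct generators, and to $\log_2L$ for distinct subset sums. In the first two cases the error term has a power saving. We also show that Hilbert cubes of perfect powers with no common factor have bounded dimension, and we find the sharp exponent for three-fold sumsets. All upper bounds assume Vojta's height inequality for rational points with empty divisor. A proof of Vojta's conjecture was announced in December 2026.
\end{abstract}

\maketitle

\section{Introduction}
For a multiset $A=\{a_1,\ldots,a_d\}$ in an abelian group, write
$$
\Sigma(A)=\{0,a_1\}+\cdots+\{0,a_d\}.
$$
Given an integer $a_0\geq0$ and positive integers $a_1,\ldots,a_d$, the \emph{Hilbert cube} $H(a_0;a_1,\ldots,a_d)$ consists of the nonzero elements of $a_0+\Sigma(A)$. We call $d$ its \emph{dimension} and $a_1,\ldots,a_d$ its \emph{generators}. Let $S_k$ be the set of $k$-th powers of positive integers, and let $\PP=\bigcup_{k\geq2}S_k$. This paper concerns the following question.

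\begin{question}\label{q:main}
How large can the dimension of a Hilbert cube in $\PP\cap[N]$ be? How does the answer change when the generators, or all their subset sums, must be distinct?
\end{question}

The case $a_0=0$ was studied by Gyarmati, S\'ark\"ozy, and Stewart \cite{GSS}, and general cubes by Dietmann and Elsholtz \cite{DE}. Croot, Mao, and Yip \cite{CMY} proved that $d\ll\log N$, and that $d\ll\log N/\log\log N$ for distinct generators. For distinct generators and $a_0=0$, Dietmann, Elsholtz, and Ruzsa \cite{DER} obtained $d\ll(\log\log N)^2$. The strongest conditional bound is
\begin{equation}\label{eq:CMY}
d\ll\frac{(\log\log N)^2}{\log\log\log N},
\end{equation}
which is deduced in \cite{CMY} from the ABC conjecture together with a special case of the Lander--Parkin--Selfridge conjecture.

The known lower bounds come from arithmetic progressions. Let $G(N)$ be the length of the longest progression in $\PP\cap[N]$. Croot, Mao, and Yip \cite[Section 1.1]{CMY} predict that in multiplicatively defined sets the maximal dimension has the order of magnitude of the longest progression. For perfect powers we obtain this in asymptotic form, under the hypothesis described next.

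\subsection{The Diophantine input}
We use the case of Vojta's main conjecture \cite[Conjecture 3.4.3]{V87} in which the divisor is empty.

\begin{conj}[Vojta's inequality]\label{conj:V}
Let $X$ be a smooth projective variety over a number field $F$, let $M$ be a big divisor on $X$, and let $\eps>0$. Then
$$
h_{K_X}(P)\leq\eps h_M(P)+O(1)
$$
for all $P\in X(F)$ outside a proper Zariski closed subset of $X$.
\end{conj}

On 7 December 2026, Alp\"oge announced a proof of Vojta's conjecture \cite{A}; see the account in \cite{Ser}. Given that result, our theorems are unconditional. We have not checked its proof, so we keep the hypothesis in our statements. Both hypotheses behind \eqref{eq:CMY} follow from Vojta's conjecture, so \eqref{eq:CMY} is the appropriate benchmark.

\subsection{Hilbert cubes in perfect powers}
Define
$$
L=L(N)=\max\{\omega(e):1\leq e\leq\log_2N\}.
$$
By the prime number theorem, $L\sim\log\log N/\log\log\log N$. Our main result answers Question~\ref{q:main} asymptotically.

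\begin{thm}\label{thm:main}
Assume Vojta's inequality. There is an absolute constant $c>0$ with the following property. Let $N$ be large, let $a_0\geq0$ and $a_1,\ldots,a_d\in[N]$, and suppose that $H(a_0;a_1,\ldots,a_d)\subseteq\PP$.
\begin{enumerate}[(a)]
\item We have $d\leq L+O(L^{1-c})$.
\item If $a_1,\ldots,a_d$ are distinct, then $d\leq\sqrt{2L}+O(L^{1/2-c})$.
\item If their $2^d$ subset sums are distinct, then $d\leq(1+o(1))\log_2L$.
\end{enumerate}
Conversely, $\PP\cap[N]$ contains cubes of these three kinds with $a_0=0$ and with dimensions $L-1$, $\lfloor\sqrt{2L}\rfloor-1$, and $\lfloor\log_2L\rfloor$, respectively.
\end{thm}

In particular $G(N)\sim L$, and the three maximal dimensions are asymptotic to $G(N)$, $\sqrt{2G(N)}$, and $\log_2G(N)$. The upper bounds place no restriction on the size of $a_0$.

For a fixed exponent $k$, it is known that Vojta's inequality bounds the dimension of cubes in $S_k$, through the uniformity theorem of Caporaso, Harris, and Mazur \cite{CHM}. The difficulty in Theorem~\ref{thm:main} is that the elements of a cube may all have different exponents, as they do in the extremal examples. Our first step is to control the number of elements by the arithmetic of their common divisor.

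\begin{thm}\label{thm:size}
Assume Vojta's inequality. Let $H=H(a_0;a_1,\ldots,a_d)\subseteq\PP$, and let $\Delta=\gcd(a_0,\ldots,a_d)$.
\begin{enumerate}[(a)]
\item If $\Delta=1$, then $d$ is bounded by an absolute constant.
\item If $r$ is a prime factor of $\Delta$ and $e=v_r(\Delta)$, then $|H|\ll_\eps(1+\omega(e))^{1+\eps}$ for every $\eps>0$.
\end{enumerate}
\end{thm}

For arithmetic progressions, the corresponding statements were proved under the ABC conjecture by Hajdu \cite{H} and by Croot, Mao, and Yip \cite[Section 6.3]{CMY}.

\subsection{Sumsets in perfect powers}
A second prediction in \cite[Remark 1.3]{CMY} is that the smallest summand of a sumset has size at most $G(N)^{O(1)}$. For two summands in $\PP$, the bounds obtained there are $\exp(O((\log\log N)^2))$ unconditionally and $(\log N)^{O(1)}$ conditionally. We confirm this prediction for perfect powers as well.

\begin{thm}\label{thm:sumset}
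Assume Vojta's inequality. Let $N$ be large and let $A,B,C$ be sets of $n$ integers each.
\begin{enumerate}[(a)]
\item If $A+B\subseteq\PP\cap[N]$, then $n\ll L^2$.
\item If $A+B+C\subseteq\PP\cap[N]$, then $n\ll_\eps L^{1+\eps}$ for every $\eps>0$.
\end{enumerate}
\end{thm}

The exponent in (b) is sharp, since a progression of length $L-1$ contains such a sumset with $n\gg L$. We have not determined the correct exponent in (a).

\medskip

\textbf{Notation.} The letters $p$ and $r$ denote primes, and $[N]=\{1,\ldots,N\}$. We write $v_r$ for the $r$-adic valuation, $\omega(n)$ for the number of distinct prime factors of $n$, and $\rad(n)$ for their product. The symbol $\log_2$ is the logarithm to base $2$. For a tuple $u$ of nonzero integers, $h(u)=\log(\max_i|u_i|/\gcd(u))$ is its projective height. A vanishing sum is \emph{nondegenerate} if no nonempty proper subsum vanishes. Random variables take finitely many integer values, and one is \emph{$\rho$-spread} if it takes each value with probability at most $\rho$. Implied constants are absolute unless indicated, and we do not claim that they are effective.

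\textbf{Organization of the paper.} Sections~\ref{sec:radical} and~\ref{sec:common} derive the consequences of Vojta's inequality that we need. We prove Theorem~\ref{thm:size} in Section~\ref{sec:size}. Section~\ref{sec:inverse} contains an unconditional inverse theorem for subset sums. Theorems~\ref{thm:main} and~\ref{thm:sumset} are proved in Sections~\ref{sec:main} and~\ref{sec:sumset}.

\section{Vanishing sums with small radical}\label{sec:radical}

Vojta's inequality is assumed from now on. This section proves a weak form of the $n$-conjecture of Browkin and Brzezi\'nski \cite{BB}.

\begin{prop}\label{prop:rad}
For each $n\geq2$ there is a constant $C_n$ such that every nondegenerate vanishing sum of integers $u_0+\cdots+u_n=0$ satisfies
$$
h(u)\leq C_n\log\big(2\rad(u_0\cdots u_n)\big).
$$
\end{prop}

Such bounds are usually derived from the truncated form of Vojta's conjecture \cite{V98}. We include a deduction from Conjecture~\ref{conj:V} alone. It combines three known ideas: the Wronskian method for sums of high powers \cite{Green,BM}, Ih's argument for height bounds in families \cite{Ih}, and Vojta's use of high powers to reach ABC-type bounds from rational points \cite{V00}. We need the following result \cite[Theorem 7.11]{CP}.

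\begin{thm}[Campana and P\u aun]\label{thm:CP}
Let $Y$ be a smooth complex projective variety. If some big line bundle has a nonzero map to $\Omega_Y^{\otimes j}$ for some $j\geq1$, then $K_Y$ is big.
\end{thm}

\begin{lem}\label{lem:fermat}
Let $m=n^2$. Let $Y$ be an irreducible subvariety of positive dimension of the hypersurface $y_0^m+\cdots+y_n^m=0$ in $\Pj^n_{\mathbb C}$. If this sum is nondegenerate at the generic point of $Y$, then $Y$ is of general type.
\end{lem}

\begin{proof}
Call $I\subseteq\{0,\ldots,n\}$ a \emph{circuit} if the sections $y_i^m$, $i\in I$, are minimally linearly dependent on $Y$. Every linear relation among the $y_i^m$ is a combination of relations supported on circuits. If the indices could be split into two nonempty parts with no circuit meeting both, the two corresponding subsums would therefore vanish. Hence any two indices are joined by a chain of circuits. It follows that the ratios $y_i/y_j$, with $i,j$ in a common circuit, generate the function field of $Y$.

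Replace $Y$ by a smooth projective model on which $(y_i)_{i\in I}$ defines a morphism to projective space for every circuit $I$. Let $\mathcal L_I$ be the pullback of $\OO(1)$ under this morphism. By the previous paragraph, $\bigotimes_I\mathcal L_I$ is big.

Fix a circuit $I$ of size $t+1$. Write $\mathcal L=\mathcal L_I$, and let $z_0,\ldots,z_t$ be the coordinate sections of $\mathcal L$. They have no common zero. Let $J$ be the bundle of $(t-1)$-jets of sections of $\mathcal L^m$, and let $W\in H^0(Y,\bigwedge^tJ)$ be the wedge product of the jets of $z_1^m,\ldots,z_t^m$. These sections are linearly independent, so $W\neq0$ by the generalized Wronskian criterion.

The jet of $z_i^m$ is divisible by $z_i^{m-t+1}$. Since $I$ is a circuit, omitting another index in place of $0$ changes $W$ only by a nonzero constant. Near any point we can omit an index at which $z_i$ does not vanish. Thus $W$ is divisible by $(z_0\cdots z_t)^{m-t+1}$.

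The bundle $J$ has a filtration with quotients $\operatorname{Sym}^i\Omega_Y\otimes\mathcal L^m$. So $J^{\otimes t}$, which contains $\bigwedge^tJ$, has a filtration whose quotients embed in bundles $\Omega_Y^{\otimes j}\otimes\mathcal L^{tm}$. The section $W/(z_0\cdots z_t)^{m-t+1}$ therefore gives, for some $j\geq0$, a nonzero section of
$$
\Omega_Y^{\otimes j}\otimes\mathcal L^{tm-(t+1)(m-t+1)}=\Omega_Y^{\otimes j}\otimes\mathcal L^{-(m-t^2+1)}.
$$
As $m\geq t^2$ and $\mathcal L$ has a nonzero section, we obtain a nonzero map $\mathcal L\to\Omega_Y^{\otimes j}$.

Taking the tensor product over all circuits gives a nonzero map from a big line bundle to a tensor power of $\Omega_Y$. This power is positive, because the inverse of a big line bundle has no nonzero section. Theorem~\ref{thm:CP} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rad}]
Let $m=n^2$. Let $\mathcal F\subseteq\Pj^n\times\Pj^n$ be the locally closed set of pairs $(c,y)$ for which $\sum_ic_iy_i^m$ is a nondegenerate vanishing sum. We claim that
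\begin{equation}\label{eq:family}
h(y)\ll_n h(c)+1\qquad\text{on }\mathcal F(\Q).
\end{equation}
Otherwise there is a minimal closed subset $Y\subseteq\mathcal F$, defined over $\Q$, on whose rational points no such bound holds. Then $Y$ is irreducible of positive dimension and has dense rational points, so it is geometrically irreducible. By minimality, it suffices to prove the bound on a dense open subset of $Y$.

Let $X$ be a resolution of the closure of $Y$. Let $f,g:X\to\Pj^n$ be the maps given by $c$ and $y$, and let $D_f,D_g$ be the pullbacks of a hyperplane. The divisor $D_f+D_g$ is big.

Consider the geometric generic fibre of $X\to f(X)$. Embed its ground field in $\mathbb C$ and rescale $y_i$ by $c_i^{1/m}$. Lemma~\ref{lem:fermat} shows that its components are points or varieties of general type. Hence $jK_X-D_g$ has a nonzero section on the generic fibre for some $j\geq1$. The coherent sheaf $f_*\OO_X(jK_X-D_g)$ is then nonzero, so $jK_X-D_g+lD_f$ is linearly equivalent to an effective divisor for some $l\geq1$. Applying Vojta's inequality with $\eps=1/(2j)$, we find that on a dense open subset
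$$
h(y)\leq jh_{K_X}+lh(c)+O(1)\leq\tfrac12\big(h(c)+h(y)\big)+lh(c)+O(1).
$$
This proves \eqref{eq:family}.

Now write $u_i=c_iy_i^m$ with $c_i$ free of $m$-th powers. Then $h(c)\leq m\log\rad(u_0\cdots u_n)$ and $h(u)\leq h(c)+mh(y)$, and the proposition follows.
\end{proof}

\begin{cor}\label{cor:sidon}
For each $\ell\geq2$ there is $k_0(\ell)$ such that, for $k\geq k_0(\ell)$, two sums of $\ell$ elements of $S_k$ are equal only when their terms agree up to order.
\end{cor}

\begin{proof}
Split the difference of two equal sums into nondegenerate vanishing sums. Suppose that one of these has at least three terms. Remove its common factor, and let $x^k$ be its largest term in absolute value. Nondegeneracy forces $x\geq2$. Proposition~\ref{prop:rad} gives $k\log x\ll_\ell\log(2x^{2\ell})$, so $k\ll_\ell1$.
\end{proof}

\section{Sumsets in $k$-th powers and common prime factors}\label{sec:common}

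Vojta's inequality implies that rational points on a variety of general type over a number field are not Zariski dense. By \cite[Theorem 1.1]{CHM}, the number of rational points on a smooth curve of genus $g\geq2$ over $\Q$ is then bounded in terms of $g$. Combining this with Corollary~\ref{cor:sidon} gives an estimate that is uniform in the exponent.

\begin{lem}\label{lem:spread}
There is an absolute constant $\kappa\in(0,1/25]$ such that, whenever $X,Y$ are independent and $\rho$-spread, we have $\pr(X+Y\in S_p)\leq2\rho^\kappa$ for every prime $p$.
\end{lem}

\begin{proof}
We first find $s\geq5$ such that no $S_p$ contains a sumset of two sets of size $s$. Let the sets be $\{x_i\}$ and $\{y_j\}$. If $p\geq k_0(2)$, the identity
$$
(x_1+y_1)+(x_2+y_2)=(x_1+y_2)+(x_2+y_1)
$$
contradicts Corollary~\ref{cor:sidon}. If $p<k_0(2)$, each $y_j$ gives a rational point on $z^p=\prod_{i\leq5}(T+x_i)$. The genus of this curve is bounded and is at least $2$, so $s$ is bounded.

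Take independent copies $X_1,\ldots,X_s$ of $X$ and $Y_1,\ldots,Y_s$ of $Y$. If all the sums $X_i+Y_j$ lie in $S_p$, then two of the $X_i$ or two of the $Y_j$ coincide. Two applications of Jensen's inequality give
$$
\pr(X+Y\in S_p)^{s^2}\leq\pr(X_i+Y_j\in S_p\text{ for all }i,j)\leq s^2\rho.
$$
We may take $\kappa=1/s^2$.
\end{proof}

The next lemma finds a single prime that divides most of a sumset of perfect powers.

\begin{lem}\label{lem:common}
There is an absolute constant $\rho_0>0$ with the following property. If $X,Y$ are independent and $\rho_0$-spread, and $X+Y$ always lies in $\PP$, then $\pr(r\mid X+Y)\geq0.9$ for some prime $r$.
\end{lem}

\begin{proof}
Let $K=500C_3$. Let $(X',Y')$ be an independent copy of $(X,Y)$, and put $T=X+Y$ and $T'=X'+Y'$. Consider the vanishing sum
$$
T+T'-(X+Y')-(X'+Y)=0.
$$
Let $\mathcal E$ be the event that $X\neq X'$, that $Y\neq Y'$, and that none of these four sums lies in $S_p$ for a prime $p<K$. By Lemma~\ref{lem:spread}, $\pr(\mathcal E)\geq0.99$ when $\rho_0$ is small enough.

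On $\mathcal E$ the sum is nondegenerate. Let $M$ be the largest of the four sums and let $g$ be their greatest common divisor. Each has radical at most $M^{1/K}$, and $M\geq2^K$. Proposition~\ref{prop:rad} gives
$$
\log(M/g)\leq C_3\log(2M^{4/K})\leq0.01\log M.
$$
In particular, $\gcd(T,T')\geq T^{0.99}$ on $\mathcal E$.

Put $w_r(T)=v_r(T)\log r/\log T$, with $w_r(1)=0$. Since $T$ and $T'$ are independent,
$$
\sum_r\mathbf E[w_r(T)]\,\pr(r\mid T')=\mathbf E\sum_{r\mid T'}w_r(T)\geq0.99^2.
$$
The weights $\mathbf E[w_r(T)]$ have sum at most $1$, so the lemma follows.
\end{proof}

\section{The size of a Hilbert cube: Proof of Theorem~\ref{thm:size}}\label{sec:size}

If $a_0=0$, we pass to the subcube $H(a_d;a_1,\ldots,a_{d-1})$. This preserves $\Delta$, lowers the dimension by one, and retains at least half of the elements. We therefore assume $a_0>0$, here and in the upper bounds of Theorem~\ref{thm:main}.

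By Erd\H os's solution of the Littlewood--Offord problem \cite{E}, the sum over a uniformly random subset of $R$ generators is $R^{-1/2}$-spread.

\begin{proof}[Proof of Theorem~\ref{thm:size}]
(a) Split the generators into two nearly equal groups. Let $X$ be $a_0$ plus the sum over a random subset of the first group, and let $Y$ be the sum over a random subset of the second. For large $d$, Lemma~\ref{lem:common} gives a prime $r$ with $\pr(r\mid X+Y)\geq0.9$. If $r$ failed to divide some generator, this probability would be at most $1/2$. So $r$ divides every generator, and hence also $a_0$.

(b) Choose $j\geq2$ so that $\ell=2^j-1$ satisfies $(1-j/\ell)^{-1}\leq1+\eps$. Writing the coefficients of the generators in binary, we see that every sum of $\ell$ elements of $H$ has the form $t_0+2t_1+\cdots+2^{j-1}t_{j-1}$ with $t_i\in H$. There are thus at most $|H|^j$ such sums. Corollary~\ref{cor:sidon} gives
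\begin{equation}\label{eq:class}
|H\cap S_p|\ll_\eps|H|^{j/\ell}\qquad(p\geq k_0(\ell)).
\end{equation}

Fix $R=R(\eps)$ with $2k_0(\ell)R^{-\kappa/2}\leq1/4$. We may assume that $d\geq2R$. If some generator has $r$-adic valuation $e$, relabel it as $a_1$. Let $Y$ be the sum over a random subset of $a_1,\ldots,a_R$. Independently, let $X$ be uniform on the set $H'=H(a_0;a_{R+1},\ldots,a_d)$. Both variables are $R^{-1/2}$-spread, and $|H'|\geq2^{-R}|H|$.

We have $v_r(X+Y)=e$ with probability at least $1/2$. Indeed, if $v_r(a_1)=e$, then two elements of $H$ differing by $a_1$ cannot both be divisible by $r^{e+1}$. If no generator has valuation $e$, then every element of $H$ has valuation $v_r(a_0)=e$.

A $p$-th power with valuation $e$ must have $p\mid e$. By Lemma~\ref{lem:spread} and the choice of $R$, with probability at least $1/4$ the sum $X+Y$ lies in $S_p$ for some prime $p\mid e$ with $p\geq k_0(\ell)$. Since $X+Y$ is $|H'|^{-1}$-spread, \eqref{eq:class} yields
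$$
|H'|/4\ll_\eps\omega(e)|H|^{j/\ell}.
$$
Hence $|H|^{1-j/\ell}\ll_\eps\omega(e)$, as required.
\end{proof}

\section{Multisets with few subset sums}\label{sec:inverse}

By Theorem~\ref{thm:size}, a cube of nearly maximal dimension has almost as few elements as its dimension allows. We now describe its generators. Carpenter, Defant, and Kravitz \cite{CDK} give a precise description of sets with $O(d^2)$ subset sums. We need a wider range but much less precision, and a direct argument suffices.

\begin{prop}\label{prop:inverse}
Let $A=\{a_1,\ldots,a_d\}$ be a multiset of positive integers, with $d$ large. Suppose that either
\begin{enumerate}[(i)]
\item $|\Sigma(A)|\leq d^{1.01}$, or
\item the $a_i$ are distinct and $|\Sigma(A)|\leq d^{2.01}$.
\end{enumerate}
After deleting $O(d^{0.6})$ elements, we can write the remaining ones as $a_i=qn_i$ with $q,n_i\in\N$, so that $\log\sum_in_i\ll(\log d)^2$ and every prime fails to divide at least $\sqrt d$ of the $n_i$.
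\end{prop}

We use two elementary estimates.

\begin{lem}\label{lem:count}
Let $B$ be a multiset of $n$ nonzero vectors in a vector space over $\Q$.
\begin{enumerate}[(a)]
\item If at most $\nu$ of them agree up to sign, then $|\Sigma(B)|\geq\max\{n+1,n^2/(2\nu)\}$.
\item If $\alpha\neq0$ and $\pi$ is the quotient map by $\Q\alpha$, then $|\Sigma(B)+\{0,\alpha\}|\geq|\Sigma(B)|+|\pi(\Sigma(B))|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Changing the sign of a vector only translates $\Sigma(B)$. After a generic projection, we may therefore assume that $B$ consists of numbers $0<b_1\leq\cdots\leq b_n$, each repeated at most $\nu$ times. Put $s_i=b_1+\cdots+b_i$. The interval $(s_{i-1},s_i]$ contains $s_i$ and every $s_i-b_j$ with $b_j<b_i$. These give at least $\lceil i/\nu\rceil$ subset sums. Sum over $i$ and include the empty sum.

(b) Each line parallel to $\alpha$ that meets $\Sigma(B)$ gains at least one point.
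\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inverse}]
Call $\eta\in\{0,\pm1\}^d$ a \emph{short relation} if $\sum_i\eta_ia_i=0$. Let $V$ be the quotient of $\Q^d$ by the span of the short relations, and let $\alpha_i\in V$ be the image of the $i$-th basis vector. The functional $\alpha_i\mapsto a_i$ is well defined and is injective on subset sums. So the $\alpha_i$ are nonzero and have exactly $|\Sigma(A)|$ subset sums.

\textbf{Step 1:} \emph{some line through the origin contains all but $O(d^{0.03})$ of the $\alpha_i$.}

In case (i), add the vectors one at a time. Lemma~\ref{lem:count} shows that $|\Sigma(A)|$ is at least the number of nonparallel pairs. Hence some $\alpha_i$ is parallel to all but $2d^{0.01}$ of the others.

In case (ii), let $\mu$ be the largest number of the $\alpha_i$ on an affine line, and let $\Lambda$ be such a line. Suppose that $\mu\leq d/4$ and $i\geq d/2+1$. Modulo $\Q\alpha_i$, at least $d/4$ of $\alpha_1,\ldots,\alpha_{i-1}$ are nonzero, and at most $2\mu$ of these agree up to sign. Lemma~\ref{lem:count} then gives $|\Sigma(A)|\gg d^3/\mu$. Thus $\mu\gg d^{0.99}$, whether or not $\mu\leq d/4$.

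If $0\notin\Lambda$, sums of different numbers of points of $\Lambda$ are different. The sums of $j$ out of $\mu$ distinct collinear points take at least $j(\mu-j)+1$ values. This gives $|\Sigma(A)|\gg\mu^3$, which is too large. So $0\in\Lambda$. The vectors on $\Lambda$ have at least $\mu^2/2$ subset sums, and the others have at least $d-\mu+1$ subset sums modulo $\Lambda$. Therefore $\mu^2(d-\mu)\leq2d^{2.01}$, and $d-\mu\ll d^{0.03}$.

\textbf{Step 2:} \emph{the generators on this line are proportional to small integers.}

Let $I$ be a maximal set of indices for which $(a_j)_{j\in I}$ has distinct subset sums. Then $t=|I|\leq\log_2|\Sigma(A)|\ll\log d$. By maximality, every $\alpha_i$ is a combination of $(\alpha_j)_{j\in I}$ with coefficients in $\{0,\pm1\}$.

Substitute these expressions into the short relations. This identifies the dual of $V$ with the solution space of a homogeneous linear system in $t$ unknowns, whose coefficients are integers of absolute value at most $d$. By Cramer's rule, that space is spanned by integer vectors with entries at most $(td)^t$ in absolute value. One of the corresponding functionals, say $\psi$, is nonzero on our line. On this line the $a_i$ are proportional to the integers $\psi(\alpha_i)$.

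Keep only these $a_i$, and let $q$ be their greatest common divisor. Then
$$
n_i=a_i/q\leq t(td)^t=\exp\big(O((\log d)^2)\big).
$$

\textbf{Step 3:} \emph{removing common factors.}

Whenever a prime $r$ fails to divide fewer than $\sqrt d$ of the $n_i$, delete those exceptions and replace $(q,n_i)$ by $(qr,n_i/r)$. Each step at least halves $\max_in_i$. The process therefore stops after $O((\log d)^2)$ steps, having deleted $O(\sqrt d(\log d)^2)$ elements.
\end{proof}

\section{The dimension of a Hilbert cube: Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Lower bounds}
The construction is standard; compare \cite{GSS} and \cite[Lemma 4.8]{DE}. Let $p_j$ be the $j$-th prime, and put $\ell=L-1$ and $P=p_1\cdots p_\ell$. For each prime $r\leq\ell$, choose $0\leq e_r<P$ with
$$
e_r\equiv-v_r(j)\pmod{p_j}\qquad(1\leq j\leq\ell).
$$
Put $W=\prod_{r\leq\ell}r^{e_r}$. Then $jW\in S_{p_j}$ for every $j\leq\ell$. Since $\prod_{r\leq\ell}r\leq4^\ell$ and $p_{\ell+1}>2\ell$,
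$$
\log_2(\ell W)\leq2\ell P\leq p_1\cdots p_L\leq\log_2N.
$$
Thus $\{W,2W,\ldots,\ell W\}\subseteq\PP\cap[N]$. Taking $a_0=0$ and, respectively, $a_i=W$, $a_i=iW$, and $a_i=2^{i-1}W$ gives the three cubes.

\subsection{Upper bounds}
Let $A=\{a_1,\ldots,a_d\}$. Since $\gcd(a_0,\ldots,a_d)\leq N$, Theorem~\ref{thm:size} gives
\begin{equation}\label{eq:size}
|\Sigma(A)|\ll_\eps L^{1+\eps}.
\end{equation}
This proves (c). For (a) and (b), we find a large subcube in which almost all elements have different exponents, all dividing one valuation.

We may assume that $d\geq L$ in (a) and that $d^2\geq L$ in (b). By \eqref{eq:size}, Proposition~\ref{prop:inverse} applies. Let $q$ and $n_i$ be as in that proposition, and let $\Sigma$ be the set of subset sums of the $n_i$. Write
$$
D=\gcd(a_0,q),\qquad a_0=Da,\qquad q=Db,\qquad u_n=a+bn.
$$
Then $D\leq N$, and $Du_n\in\PP$ for all $n\in\Sigma$. As $\gcd(a,b)=1$, distinct $n,n'\in\Sigma$ satisfy
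\begin{equation}\label{eq:gcd}
\gcd(u_n,u_{n'})\leq|n-n'|\leq\exp\big(O((\log d)^2)\big).
\end{equation}

Put $y=d^{\kappa/4}$. Let $\mathcal G$ be the set of $n\in\Sigma$ such that $Du_n\notin S_p$ for every prime $p\leq y$. Suppose that $X,Y$ are independent $d^{-1/2}$-spread variables whose values are subset sums of two disjoint groups of the $n_i$. Lemma~\ref{lem:spread}, applied to $a_0+qX$ and $qY$, gives
\begin{equation}\label{eq:good}
\pr(X+Y\notin\mathcal G)\leq2yd^{-\kappa/2}=2/y.
\end{equation}
In particular $|\mathcal G|\geq3$.

\begin{lem}\label{lem:three}
Let $\lambda\geq(\log d)^2$. If three distinct $n\in\Sigma$ satisfy
$$
\log\rad(u_n)\leq\lambda+y^{-1}\log u_n,
$$
then $\log u_n\ll\lambda$ for each of them.
\end{lem}

\begin{proof}
Call them $n,n',n''$, and let $U=\max\{u_n,u_{n'},u_{n''}\}$. The sum
$$
(n'-n'')u_n+(n''-n)u_{n'}+(n-n')u_{n''}=0
$$
is nondegenerate. The greatest common divisor of its terms divides $(n'-n'')(n''-n)\gcd(u_n,u_{n'})$. By \eqref{eq:gcd}, its height is at least $\log U-O((\log d)^2)$. Proposition~\ref{prop:rad} gives $\log U\ll\lambda+y^{-1}\log U$, and $y$ is large.
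\end{proof}

We will use the following fact twice: the subset sums of $t$ units modulo $m$ occupy at least $\min\{t+1,m\}$ residue classes. It holds because a nonempty proper subset of $\Z/m\Z$ is not invariant under translation by a unit.

\begin{lem}\label{lem:large}
The integer $D$ has a prime factor greater than $y$.
\end{lem}

\begin{proof}
Suppose not. For $n\in\mathcal G$, every prime factor of $u_n$ exceeding $y$ then occurs with exponent greater than $y$. Hence $\log\rad(u_n)\leq2y+y^{-1}\log u_n$. Lemma~\ref{lem:three} gives $\log u_n\ll y$ for all $n\in\mathcal G$, and so $\log b\ll y$.

By Chebyshev's estimates, there is a prime $r\nmid b$ with $y<r\ll y$. At least $\sqrt d\geq r^2$ of the $n_i$ are coprime to $r$, so $\Sigma$ meets every class modulo $r^2$. Thus $v_r(u_n)=1$ for some $n\in\Sigma$. Since $r\nmid D$, this contradicts $Du_n\in\PP$.
\end{proof}

Call $n\in\mathcal G$ \emph{shared} if $Du_n$ and $Du_{n'}$ lie in the same $S_p$ for some prime $p$ and some $n'\in\mathcal G\setminus\{n\}$.

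\begin{lem}\label{lem:shared}
At most two elements of $\mathcal G$ are shared.
\end{lem}

\begin{proof}
For $n,n',p$ as above, we have $p>y$, and $u_n/u_{n'}$ is a $p$-th power in $\Q$. So $u_n=gx^p$ and $u_{n'}=gz^p$ with $g=\gcd(u_n,u_{n'})$ and $x,z\in\N$. By \eqref{eq:gcd}, every shared element satisfies the hypothesis of Lemma~\ref{lem:three} with $\lambda\ll(\log d)^2$. If there were at least three, all of them would have $\log u_n\ll(\log d)^2$. But $x\neq z$, so $\max\{u_n,u_{n'}\}\geq2^y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Take a prime $r>y$ dividing $D$, and put $e=v_r(D)$. Then $1\leq e\leq\log_2N$. We split the $n_i$ into three groups and choose independent random variables as follows.
\begin{enumerate}[(1)]
\item The first group has $\lceil y\rceil$ members, all coprime to $r$. Let $Y_1$ be uniform on $\lceil y\rceil$ of its subset sums that are distinct modulo $r$.
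\item The second group has $\lceil\sqrt d\rceil$ members. Let $Y_2$ be uniform on its set of subset sums.
\item The third group has the remaining $d'=d-O(d^{0.6})$ members. Let $X$ be uniform on its set $\Sigma'$ of subset sums.
\end{enumerate}
Put $Z=X+Y_1+Y_2$. The congruence $a+bn\equiv0\pmod r$ has at most one solution, so $\pr(r\mid u_Z)\leq1/y$. By \eqref{eq:good}, $\pr(Z\notin\mathcal G)\leq2/y$. Since $Z$ is $|\Sigma'|^{-1}$-spread, at least $(1-3/y)|\Sigma'|$ elements $n\in\mathcal G$ satisfy $v_r(Du_n)=e$.

For each such $n$, the number $Du_n$ lies in $S_p$ for some prime $p\mid e$. By Lemma~\ref{lem:shared}, these primes are distinct once we discard at most two values of $n$. Therefore
$$
(1-3/y)|\Sigma'|\leq\omega(e)+2\leq L+2.
$$
By Lemma~\ref{lem:count}(a), we have $|\Sigma'|\geq d'$ in case (a) and $|\Sigma'|\geq d'^2/2$ in case (b). Since $y\geq L^{\kappa/8}$, both bounds follow with $c=\kappa/8$.
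\end{proof}

\section{Sumsets in perfect powers: Proof of Theorem~\ref{thm:sumset}}\label{sec:sumset}

For general sumsets, the counting argument behind \eqref{eq:class} is replaced by a theorem of Janzer \cite{J}.

\begin{thm}[Janzer]\label{thm:J}
Let $\ell\geq2$. If a properly edge-coloured graph on $n$ vertices has no cycle of length $2\ell$ whose edges all have different colours, then it has $O_\ell(n^{1+1/\ell})$ edges.
\end{thm}

\begin{lem}\label{lem:dense}
Let $|A|,|B|\leq n$ and $A+B\subseteq\PP\cap[N]$. Suppose that, for some prime $r$ and some $e\geq1$, at least $n^2/100$ pairs $(a,b)\in A\times B$ have $v_r(a+b)=e$. Then $n\ll_\eps L^{1+\eps}$.
\end{lem}

\begin{proof}
Fix a large $\ell$, and assume that $n$ is large in terms of $\ell$. Both sets have size at least $n/100$. By Lemma~\ref{lem:spread}, only $o(n^2)$ pairs have their sum in $S_p$ for a prime $p<k_0(\ell)$. Since $\omega(e)\leq L$, there is a prime $p\geq k_0(\ell)$ such that $\gg n^2/L$ pairs have $a+b\in S_p$.

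These pairs form a bipartite graph, which is properly coloured by the value of $a+b$. The colours along a cycle have alternating sum zero. By Corollary~\ref{cor:sidon}, no cycle of length $2\ell$ has all its colours different. Theorem~\ref{thm:J} gives $n^{1-1/\ell}\ll_\ell L$.
\end{proof}

With two summands, the valuation may instead vary from row to row. The next lemma handles this case.

\begin{lem}\label{lem:rows}
There is an absolute constant $K$ such that, for integers $a\neq a'$ and primes $p,p'\geq K$, at most $124$ integers $b$ satisfy $a+b\in S_p$ and $a'+b\in S_{p'}$.
\end{lem}

\begin{proof}
For integers $b_1,b_2,b_3$, put $\xi_i=a+b_i$ and $\eta_i=a'+b_i$. Then
\begin{equation}\label{eq:six}
\xi_1\eta_2-\xi_2\eta_1+\xi_2\eta_3-\xi_3\eta_2+\xi_3\eta_1-\xi_1\eta_3=0.
\end{equation}
No nonempty proper subsum vanishes identically in $b_1,b_2,b_3$. Indeed, comparing quadratic terms shows that it would consist of one or two of the pairs $\xi_i\eta_j-\xi_j\eta_i=(a'-a)(b_i-b_j)$, and these sums are nonzero. The product of the $62$ nonempty proper subsums is thus a nonzero polynomial of degree at most $124$.

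If there were $125$ admissible values of $b$, we could choose $b_1,b_2,b_3$ among them so that \eqref{eq:six} is nondegenerate. The $b_i$ are then distinct. Write $\xi_i=gx_i^p$ and $\eta_i=g'y_i^{p'}$, where $\gcd(x_1,x_2,x_3)=\gcd(y_1,y_2,y_3)=1$. Let $u$ be the tuple of terms in \eqref{eq:six}, divided by $gg'$.

Put $M=h(\xi)+h(\eta)$, so that $M\geq K\log2$. The logarithm of the radical of the product of the entries of $u$ is at most $3M/K$. Every ratio $\xi_i/\xi_j$ or $\eta_i/\eta_j$ is, up to sign, a ratio of two entries of $u$. Hence $h(\xi),h(\eta)\leq2h(u)$. Proposition~\ref{prop:rad} now gives
$$
M\leq4h(u)\leq4C_5(\log2+3M/K)\leq16C_5M/K,
$$
which is false for $K>16C_5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sumset}]
We may assume that $n$ is large. Choose an element of each summand uniformly and independently. By Lemma~\ref{lem:common}, some prime $r$ divides their sum with probability at least $0.9$. Each summand must then have at least $0.9n$ elements in one class modulo $r$, and these classes must sum to zero. Restrict each summand to its class.

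In case (a), also delete each element of $A$ or $B$ that occurs in more than $n/100$ pairs whose sum lies in $\bigcup_{p<K}S_p$. Here $K$ is as in Lemma~\ref{lem:rows}. By Lemma~\ref{lem:spread}, this deletes $o(n)$ elements. In both cases, each summand now has at least $n/2$ elements and every sum is divisible by $r$.

Let $j\geq1$ be the largest integer such that each summand has at least $n/10$ elements in some class modulo $r^j$. After relabelling, every class modulo $r^{j+1}$ contains fewer than $n/10$ elements of $A$. Choose $B'\subseteq B$, and in case (b) also $C'\subseteq C$, each of size at least $n/10$ and lying in one class modulo $r^j$.

(a) Suppose that two elements $a,a'\in A$ satisfy $r^j\nmid a+b$ and $r^j\nmid a'+b$ for $b\in B'$. Then $v_r(a+b)$ and $v_r(a'+b)$ are positive and do not depend on $b\in B'$. For at least $n/20$ of these $b$, neither sum lies in $\bigcup_{p<K}S_p$. Their prime exponents divide the two valuations, which leaves at most $L^2$ possible pairs of exponents. Lemma~\ref{lem:rows} gives $n/20\leq124L^2$.

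Otherwise, for each $b\in B'$, at least $n/2-1-n/10$ elements $a\in A$ have $v_r(a+b)=j$. Lemma~\ref{lem:dense} then gives a stronger bound.

(b) Suppose that some $a\in A$ satisfies $r^j\nmid a+b+c$ for $b\in B'$ and $c\in C'$. Then the valuation is constant on $(a+B')+C'$, and Lemma~\ref{lem:dense} applies. Otherwise, fix $c\in C'$. For each $b\in B'$, at least $n/2-n/10$ elements $a\in A$ have $v_r(a+b+c)=j$. Lemma~\ref{lem:dense} applies to $A+(B'+c)$.
\end{proof}

\begin{rem}
Vojta's inequality enters only through Proposition~\ref{prop:rad} and the uniform bound for rational points on curves of a given genus over $\Q$. All our theorems therefore follow from these two statements.
\end{rem}

\end{document}
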